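\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ot{\otimes}
\def\tV{\widetilde V}
\def\tU{\widetilde U}
\def\tK{\widetilde K}
\def\Hm{H_{\mathfrak m}}
\def\Ext{{\rm Ext}}
\def\Hom{{\rm Hom}}
\def\Tor{{\rm Tor}}
\def\im{{\rm im}}
\def\st#1{\vspace{0.3cm}\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large\bf BRST OPERATOR FOR QUANTUM LIE ALGEBRAS:\\
WHEN THE STANDARD COMPLEX IS A RESOLUTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The standard complex of a quantum Lie algebra is known to map onto the q-antisymmetric chains of the bar complex. We ask when the map to the bar resolution is a homotopy equivalence. Suppose that there are $N$ generators, the height $h$ is finite, and the braid matrix is triangular on one side, as it is for calculi coming from pointed Hopf algebras. Over any field, we prove that the standard complex has nonzero homology in some degree $\geq h-N$. It is a resolution if and only if $h=N$, if and only if the ordered monomials form a basis of the enveloping algebra, if and only if the ghost algebra is Koszul. Without triangularity we obtain a criterion in terms of depth. For infinite height we show that the question is algorithmically undecidable.
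\end{abstract}

\section{Introduction}

Woronowicz \cite{Wor} attached to a bicovariant differential calculus a quantum Lie algebra (q-Lie algebra). It has an enveloping algebra $U$ and an exterior algebra $\Lambda$. The BRST operator makes $K=U\ot\Lambda$ into a complex, called the standard complex \cite{BIO}. Gorbounov, Isaev and Ogievetsky \cite{GIO} proved that the q-antisymmetric chains form a subcomplex of the bar complex of $U$, and that antisymmetrization is a chain map ${\bf i}$ of $K$ onto this subcomplex.

For an ordinary Lie algebra more is true \cite{CE}: $K$ is a free resolution of the trivial module, so ${\bf i}$ is a homotopy equivalence with the bar resolution. We study when this second half of the classical theorem holds for q-Lie algebras.

It holds if the ghost algebra $\Lambda^*$ is Koszul, by nonhomogeneous Koszul duality \cite{Pr,BG,PP}. For set-theoretic braidings, Farinati and Garc\'ia Galofre posed the bimodule form of the question \cite[Question 44]{FG} and answered it for involutive braidings in characteristic zero. Lebed \cite{Leb2} proved a comparison theorem for idempotent ones. Etingof and Hu \cite{EH} computed the nonzero homology of the analogous complex for linearly reductive Lie algebras in the Verlinde category.

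When the bracket is zero, Koszulity is also necessary. In general the bracket can cancel homology of the associated graded complex, and $K$ can be a resolution although $\Lambda^*$ is not even quadratic. Our main result, Proposition 5, excludes this for pointed q-Lie algebras of finite height. For them $K$ is a resolution exactly when $U$ has the classical Poincar\'e--Birkhoff--Witt (PBW) basis, and this can be read off from the rank of one matrix. There are no assumptions of semisimplicity, genericity or characteristic.

Section 2 fixes notation. In Section 3 we show that $K$ is self-dual and locate its top homology. Section 4 concerns the ghost algebra in the pointed case. The main result is proved in Section 5, using local cohomology. In Section 6 we show that finiteness of the height cannot be dropped. Section 7 is a summary.

\section{Definitions and notation}

Let $V$ be a space of dimension $N$ over a field $k$. Let $\sigma$ be an invertible operator on $V\ot V$, and let $C:V\ot V\to V$ be linear. On $\tV=ke\oplus V$ define
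$$
R(x\ot y)=\sigma(x\ot y)+e\ot C(x\ot y),\qquad R(e\ot a)=a\ot e,\qquad R(a\ot e)=e\ot a,
$$
where $x,y\in V$ and $a\in\tV$. These data form a {\it q-Lie algebra} if $R$ satisfies the braid relation and $C=t(1-\sigma)$ for some $t:V\ot V\to V$. The last condition is Woronowicz's antisymmetry; it is also used in \cite[Section 5]{GIO}. Put
$$
\tU=T(\tV)/(\im(1-R)),\qquad U=\tU/(e-1),\qquad S=\tU/(e).
$$
The algebra $\tU$ is graded and $e$ is central in it. The trivial $U$-module is $k=U/U^+$, where $U^+=UV$. For a graded $k[e]$-module $M$ write $\overline M=M/(e-1)M$. This functor is exact, because $e-1$ is injective on graded modules.

Let $A_n$ be the q-antisymmetrizer on $V^{\ot n}$. It is divisible on the left by every $1-\sigma_i$, and
\be\label{fact}
A_n=(1\ot A_{n-1})P_n=(A_{n-1}\ot1)P'_n,
\ee
where $P_n=1-\sigma_1+\sigma_1\sigma_2-\dots$ and $P_n'=1-\sigma_{n-1}+\sigma_{n-1}\sigma_{n-2}-\dots$. A superscript $R$ marks the same operators built from $R$.

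Put $\Lambda^n=\im A_n$. The space $\Lambda=\bigoplus\Lambda^n$ has the product $A_nv\wedge A_mw=A_{n+m}(v\ot w)$ and the deconcatenation coproduct $\Delta$. It is a braided Hopf algebra, the Nichols algebra of $-\sigma$. Its graded dual $\Lambda^*$ is the {\it ghost algebra}. The {\it height} is $h=\sup\{n:\Lambda^n\neq0\}$.

On $\tK=\tU\ot\Lambda\subset\tU\ot T(V)$ consider the operator
\be\label{diff}
\partial(u\ot v)=u\cdot v+ue\ot dv,\qquad d=\sum_{i=1}^{n-1}(-1)^it_i\qquad(v\in\Lambda^n).
\ee
Here $u\cdot v$ means that $u$ is multiplied by the first tensor factor of $v$, and $t_i$ is $t$ applied to the factors $i,i+1$. Setting $e=1$ gives the {\it standard complex} $K=U\ot\Lambda$. By \cite[Propositions 4 and 5]{GIO}, its differential is the BRST operator, up to a sign in each degree. The evident map
$$
{\bf i}:\ U\ot\Lambda^n\longrightarrow U\ot(U^+)^{\ot n}
$$
is a chain map to the bar resolution of $k$. Both complexes are free and $H_0(K)=k$. Hence ${\bf i}$ is a homotopy equivalence if and only if $K$ is a resolution.

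We need a second expression for $\partial$, of the kind used in braided homology \cite{Leb1,FG}.

\st{Lemma 1.} {\it For $w\in V^{\ot n}$ one has $\partial(u\ot A_nw)=(1\ot A_{n-1})(u\cdot P^R_nw)$. The operator $\partial$ preserves $\tK$, and $\partial^2=0$.}

\st{Proof.} Write $a=\epsilon(a)e+\pi(a)$ for $a\in\tV$, with $\pi(a)\in V$. Put $v=A_n^Rw$, so that $\pi^{\ot n}v=A_nw$. Since $R(V\ot\tV)\subset\tV\ot V$, the factorizations (\ref{fact}) give
\be\label{inc}
v\in\tV\ot A_{n-1}^R(V^{\ot n-1}),\qquad v\in\tV^{\ot n-1}\ot V.
\ee
Let $\epsilon_i$ apply $\epsilon$ to the $i$-th factor and $\pi$ to the others. The map $t(\pi\ot\pi)+\epsilon\ot\pi+\pi\ot\epsilon$ vanishes on $\im(1-R)$, so $t_iA_nw=-(\epsilon_i+\epsilon_{i+1})v$. The sum defining $d$ telescopes, and $\epsilon_nv=0$ by (\ref{inc}). Thus $dA_nw=\epsilon_1v$, that is,
$$
\partial(u\ot A_nw)=u\cdot(1\ot\pi^{\ot n-1})v .
$$
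By (\ref{fact}) this is the stated formula. By (\ref{inc}), $\partial^2$ multiplies together the first two factors of $v\in\im(1-R_1)$, which gives zero. $\bullet$

\vspace{0.3cm}
Choose a basis $y_1,\dots,y_N$ of $V$ and write $\sigma(x\ot y_j)=\sum_iy_i\ot F_{ij}(x)$. The braiding is {\it rigid}, or skew-invertible, if the transposed block matrix $(F_{ji})$ is invertible. This holds for all finite-dimensional Woronowicz calculi.

We call the q-Lie algebra {\it pointed} if $(F_{ij})$ is triangular in some basis:
\be\label{flag}
\sigma(V\ot V_j)=V_j\ot V,\qquad V_j=\langle y_1,\dots,y_j\rangle .
\ee
The diagonal blocks are then invertible, so $\sigma$ is rigid. The bracket need not preserve the flag; every Lie algebra and every Lie superalgebra is pointed.

\st{Remark.} For a Woronowicz calculus, $\tV$ is a right coideal in the dual Hopf algebra, $e=1$, and $R(x\ot y)=y_{(1)}\ot{\rm ad}_{y_{(2)}}x$. If $\tV$ lies in a pointed Hopf subalgebra, a composition series of the comodule $\tV/ke$ satisfies (\ref{flag}). This covers all calculi on finite groups. It also covers all q-Lie algebras inside $U_q(\mathfrak g)$ and its multiparameter and small versions, at any value of $q$.

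\section{Exterior extension and duality}

Moving $V^{\ot n}$ to the right through $T(\tV)$ by means of $R$ is a bijection. It commutes with the braid operators on both groups of factors. It therefore induces a map
\be\label{cross}
\Lambda^n\ot\tU\to\tU\ot\Lambda^n,\qquad \eta\ot u\mapsto\sum u'\ot\eta' .
\ee
This map is onto, hence bijective in each degree. It makes $\tK$ an associative algebra with subalgebras $\tU$ and $\Lambda$ and cross relations $\eta u=\sum u'\eta'$. For $x\in V$ we write $\gamma_x=1\ot x\in\tK$, and keep the letter $x$ for the element of $\tU$. The relations of $\tU$ give $xu=\sum u'x'$.

The next statement is the Cartan homotopy formula; compare \cite{FG,EH}.

\st{Proposition 1.} {\it For $x\in V$ and $a\in\tK$,
\be\label{cartan}
\partial(\gamma_xa)+\gamma_x\,\partial a=xa .
\ee
Thus $\partial$ is a derivation, and $V\subset\tU$ annihilates the homology of $\tK$ and of $K$.}

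\st{Proof.} Let $a=u\ot A_nw$. Apply Lemma 1 to $\gamma_xa=\sum u'\ot A_{n+1}(x'\ot w)$ and use $P^R_{n+1}=1-R_1(1\ot P_n^R)$. The first summand gives $\sum u'x'\ot A_nw=xa$. In the second, $x$ is moved through $u$ and then through the first factor of $P_n^Rw$. This gives $-\gamma_x\partial a$. The operator $\partial$ is left $\tU$-linear, and $\tK$ is generated by $\tU$ and the $\gamma_x$, so the remaining claims follow. $\bullet$

\st{Proposition 2.} {\it Let $\sigma$ be rigid and $h<\infty$. Put $L=\Hom_{\tU}(\tK,\tU)$.
\begin{enumerate}
\item $H^p(L)\cong H_{h-p}(\tK)$ as graded $k[e]$-modules, up to a shift of the grading.
\item Let $\delta=\inf\{p:\Ext^p_U(k,U)\ne0\}$ be the depth of $U$. Then $\delta\leq h$, and the top nonzero homology of $K$ is $H_{h-\delta}(K)\cong\Ext_U^\delta(k,U)$. In particular, $K$ is a resolution if and only if $\delta=h$.
\end{enumerate}}

\st{Proof.} A finite-dimensional Hopf algebra with rigid braiding is a Frobenius algebra \cite{Tak,AG}. So $\Lambda^h$ is spanned by one element $\nu$, and the pairing defined by $\omega\wedge\eta=\langle\omega,\eta\rangle\nu$ on $\Lambda^p\times\Lambda^{h-p}$ is perfect. Let $\varphi:\tK\to\tU$ be the coefficient of $\nu$. Define $\Phi:\tK_{h-p}\to L^p$ by $\Phi(a)(b)=\varphi(ba)$.

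If the homological degrees of $a$ and $b$ add up to $h+1$, then $ba=0$, so $(\partial b)a=\pm b\,\partial a$. Thus $\Phi$ commutes with the differentials up to sign. By (\ref{cross}), multiplication $\Lambda\ot\tU\to\tK$ is bijective, and $\nu u=\alpha(u)\nu$ for an automorphism $\alpha$ of $\tU$ fixing $e$. Since $\Phi(\eta u)(\omega)=\langle\omega,\eta\rangle\alpha(u)$, the map $\Phi$ is bijective. This proves 1.

Setting $e=1$, we obtain a spectral sequence
$$
\Ext_U^p(H_q(K),U)\ \Longrightarrow\ H^{p+q}(\overline L)\cong H_{h-p-q}(K).
$$
By Proposition 1, each $H_q(K)$ is a direct sum of copies of $k$. Hence all terms with $p<\delta$ vanish. As $H_0(K)\neq0$, this forces $\delta\le h$. The only term of total degree $\delta$ is $\Ext_U^\delta(k,U)$, and it survives. $\bullet$

\section{Ghost algebra of a pointed q-Lie algebra}

\st{Proposition 3.} {\it For a pointed q-Lie algebra,
$$
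h\geq N,\qquad {\rm rank}(1-\sigma)\geq N(N-1)/2 .
$$
If one of these is an equality, so is the other. In that case $\Lambda$ has Hilbert series $(1+s)^N$, and $\Lambda^*$ is Koszul.}

\st{Proof.} We begin with the freeness argument of Milnor and Moore \cite{MM}. Let $\Lambda_j$ be the subalgebra generated by $V_j$, and put $W_j=\Lambda_j/(\Lambda_j\wedge V_{j-1})$. By (\ref{flag}), the braiding maps $\Lambda\ot\Lambda_j$ into $\Lambda_j\ot\Lambda$. Since $\Delta$ is multiplicative, $\Delta\Lambda_j\subset\Lambda_j\ot\Lambda$. For the same reason the induced map $\rho:\Lambda_j\to W_j\ot\Lambda$ satisfies
\be\label{rho}
\rho(a\wedge b)=\rho(a)(1\ot b),\qquad a\in\Lambda_j,\quad b\in\Lambda_{j-1}.
\ee
Lift $W_j$ to a graded subspace of $\Lambda_j$. Multiplication $W_j\ot\Lambda_{j-1}\to\Lambda_j$ is onto, by induction on the degree. It is also injective: by (\ref{rho}), $\rho(w\wedge b)$ is $w\ot b$ plus terms whose first factor has lower degree. So the Hilbert series satisfy
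\be\label{hilb}
p_\Lambda(s)=\prod_{j=1}^Np_{W_j}(s),\qquad p_{W_j}(s)=1+s+\cdots .
\ee
This gives both inequalities, since ${\rm rank}(1-\sigma)=\dim\Lambda^2$. The space $W_j$ is a cyclic module over an algebra generated in degree one. If it vanishes in degree 2, it vanishes in all higher degrees. Hence each of the two equalities means that $p_{W_j}=1+s$ for all $j$.

Assume this. Then $\Lambda_j=\Lambda_{j-1}\oplus y_j\wedge\Lambda_{j-1}$. By (\ref{rho}), the map $(y_j^*\ot1)\Delta$ sends $b'+y_j\wedge b$ to $b$. It is a map of right $\Lambda$-comodules. Dualizing, we get exact sequences of graded $\Lambda^*$-modules
$$
0\to\Lambda_{j-1}^*(-1)\to\Lambda_j^*\to\Lambda_{j-1}^*\to0 .
$$
We now argue as for Koszul filtrations \cite{CTV}. We claim that $\Tor_i^{\Lambda^*}(\Lambda_j^*,k)$ is concentrated in degree $i$. This is clear for $j=N$. It passes from $j$ to $j-1$ by induction on $i$, using the exact sequence
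$$
\Tor_i(\Lambda_j^*,k)\to\Tor_i(\Lambda_{j-1}^*,k)\to\Tor_{i-1}(\Lambda_{j-1}^*,k)(-1).
$$
Since $\Lambda_0^*=k$, the algebra $\Lambda^*$ is Koszul. $\bullet$

\section{Relation to the bar resolution}

In this section the q-Lie algebra is pointed. Our aim is to bound the depth of $U$ by $N$. The commutative argument, which divides by one element of $U^+$ at a time, is not available, because $U^+$ need not be generated by a normalizing sequence. We work instead in $\tU$, which does have such a sequence, and return to $e=1$ with the help of a coaction.

Put $y_0=e$. By (\ref{flag}) we can write
$$
R(a\ot y_j)=\sum_{0\le i\le j}y_i\ot(a\triangleleft f_{ij}),\qquad a\in\tV,
$$
with invertible diagonal operators $g_j(a)=a\triangleleft f_{jj}$. The braid relation shows that $g_j\ot g_j$ commutes with $R$. So $g_j$ extends to an automorphism of $\tU$, and
\be\label{normal}
uy_j\equiv y_j\,g_j(u)\quad{\rm mod}\quad y_0\tU+\dots+y_{j-1}\tU .
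\ee
Thus each $y_j$ is normal modulo the preceding ones. In particular, the ordered monomials in $y_0,\dots,y_N$ span $\tU$.

For a graded right $\tU$-module $M$, its local cohomology is
$$
\Hm^i(M)=\varinjlim_n\ \Ext^i_{\tU}(\tU/\tU_{\geq n},M).
$$
Put $\omega_i=\Hm^i(\tU)^*$, the graded dual. We regard $\omega_i$ as a right module through left multiplication on $\tU$.

We use two known results on a connected graded algebra $B$.
\begin{itemize}
\item[a)] Let $y\in B$ be a homogeneous normal element of positive degree. If $B/(y)$ is noetherian and has a balanced dualizing complex, then the same holds for $B$. See \cite[Lemma 8.2]{ATV} and \cite[Theorem 5.1]{YZ}, and also \cite[Theorem 8.8]{AZ}.
\item[b)] Let $B$ be noetherian with a balanced dualizing complex. For every finitely generated graded $M$, the spaces $\Hm^i(M)$ are finite-dimensional in each degree and vanish in large degrees. The bimodules $\Hm^i(B)^*$ are finitely generated on both sides. See \cite[Theorems 5.1 and 6.3]{VdB}.
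\end{itemize}
By (\ref{normal}) and a), the algebra $\tU$ is noetherian and b) applies to it.

\st{Lemma 2.} {\it Let $M$ be a finitely generated graded right $\tU$-module.
\begin{enumerate}
\item $\Hm^i(M)=0$ for $i>N+1$.
\item If $M$ is finitely generated over $k[e]$, then $\overline{\Hm^i(M)^*}$ is zero for $i\neq1$, and has dimension $\dim\overline M$ for $i=1$.
\end{enumerate}}

\st{Proof.} 1. We show by descending induction on $j$ that $\Hm^i(M)=0$ for $i>N+1-j$ whenever $y_0,\dots,y_{j-1}$ annihilate $M$. For $j=N+1$ the module is finite-dimensional and has only $\Hm^0$.

Let $j\leq N$. By (\ref{normal}), multiplication by $y_j$ is a homomorphism of degree one from $M$ to its twist by $g_j$. Twisting does not change local cohomology as a graded space. The elements killed by a power of $y_j$ form a submodule. It has a finite filtration with quotients killed by $y_j$, so the inductive hypothesis applies to it. We may therefore assume that $y_j$ is injective on $M$. For $i>N+1-j$ we have $\Hm^{i-1}(M/My_j)=0$. Hence $\Hm^i(M)$ has an injective linear endomorphism of degree one. It vanishes in large degrees, so it is zero.

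2. The $e$-torsion of $M$ is finite-dimensional and does not affect the assertion. So let $M$ be free of rank $r$ over $k[e]$. Then $\Hm^0(M)=0$ and $\dim M/Me=r$. As above, $\Hm^i(M)=0$ for $i\geq2$. On $\Hm^1(M)$ the map $e$ is onto, with kernel of dimension $r$. The dual is bounded below, so it is free of rank $r$ over $k[e]$. $\bullet$

\vspace{0.3cm}
Next we introduce the coaction. Let $\mathcal H$ be the triangular FRT bialgebra of $R$. Its generators are $f_{ij}$ $(0\le i\le j\le N)$ and $f_{jj}^{-1}$, with $\Delta f_{ij}=\sum_lf_{il}\ot f_{lj}$. Its relations say that $R$ commutes with the coaction $y_j\mapsto\sum_iy_i\ot f_{ij}$. It is generated by a pointed subcoalgebra whose group-like elements are invertible, so it is a pointed Hopf algebra \cite[Chapter 5]{Mon}.

The algebra $\tU$ is a right $\mathcal H$-comodule algebra. By the braid relation, $\triangleleft$ is a right action of $\mathcal H$ on $\tV$, and it preserves $V$. The cross relations become
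\be\label{coact}
\gamma_xu=\sum u_{(0)}\,\gamma_{x\triangleleft u_{(1)}},\qquad xu=\sum u_{(0)}(x\triangleleft u_{(1)}).
\ee
By a {\it Hopf module} we mean a graded right $\tU$-module $M$ with a graded right $\mathcal H$-coaction for which $M\ot\tU\to M$ is colinear.

\st{Lemma 3.} {\it Each $\omega_i$ is a finitely generated Hopf module.}

\st{Proof.} Finite generation is part of b). Every finitely generated Hopf module is a quotient of some $W\ot\tU$, where $W$ is a finite-dimensional graded comodule. Since $\tU$ is noetherian, $\tU/\tU_{\geq n}$ has a resolution by such Hopf modules. Using fibre products, we choose the resolution for $n+1$ together with a colinear chain map to the resolution for $n$, lifting the projection.

Give $W^*$ the coaction for which evaluation $W^*\ot W\to k$ is colinear. Then $\Hom_{\tU}(W\ot\tU,\tU)=\tU\ot W^*$ is a comodule, and the left action of $\tU$ on it is colinear. Maps of Hopf modules induce colinear maps of these spaces. Passing to cohomology and to the limit, $T=\Hm^i(\tU)$ becomes a comodule with a colinear left action of $\tU$. The right action on $T^*$ is adjoint to the colinear map $T^*\ot\tU\ot T\to k$, so it is colinear too. $\bullet$

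\vspace{0.3cm}
For a graded right module $M$ put $K(M)=\overline M\ot_UK$. This is an exact functor of $M$. The following lemma takes the place of Nakayama's lemma.

\st{Lemma 4.} {\it Let $M$ be a finitely generated Hopf module. If $H_0(K(M))=0$, then all homology of $K(M)$ vanishes.}

\st{Proof.} First let $M=\tU/I$, where $I$ is a graded right ideal and a subcomodule. By (\ref{coact}), $I$ is two-sided and left multiplication by $\gamma_x$ preserves $I\ot\Lambda$. So $K(M)$ is a complex of left $U$-modules on which (\ref{cartan}) holds. Its homology is annihilated by $\overline I$ and by $V$. If $H_0(K(M))=U/(\overline I+UV)$ is zero, then $1$ annihilates the homology.

Now let $M\neq0$ be arbitrary. Since $\mathcal H$ is pointed, $M$ contains a homogeneous element $m\neq0$ with coaction $m\ot g$, where $g$ is group-like. Then $m\tU$ is a Hopf submodule. The annihilator of $m$ is a subcomodule, because $g$ is invertible. Repeating this in $M/m\tU$ and using the noetherian property, we get a finite filtration by Hopf submodules. Its quotients are shifts of modules $\tU/I$ as above.

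We use induction on the length of the filtration. Let $0\to M'\to M\to M''\to0$ be its last step. The space $H_0(K(M''))$ is a quotient of $H_0(K(M))=0$, so $K(M'')$ has zero homology. Hence $K(M')$ and $K(M)$ have the same homology, and the inductive hypothesis applies to $M'$. $\bullet$

\st{Proposition 4.} {\it For a pointed q-Lie algebra of finite height, $H_n(K)\neq0$ for some $n\geq h-N$.}

\st{Proof.} The complex $L$ of Proposition 2 is a bounded complex of finitely generated free right $\tU$-modules. Let $\mathbb H^n_{\mathfrak m}(L)$ be its local hypercohomology, and put $Y_n=\overline{\mathbb H^n_{\mathfrak m}(L)^*}$. We apply the exact functor $X\mapsto\overline{X^*}$ to the two hypercohomology spectral sequences.

The first has terms $\Hm^i(H^p(L))$. The modules $H_q(\tK)$ are finitely generated over $\tU$ and are annihilated by $V$. So they are finitely generated over $k[e]$. By Proposition 2 the same holds for $H^p(L)$. By Lemma 2, only the row $i=1$ remains, and
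\be\label{Y}
\dim Y_n=\dim H_{h+1-n}(K).
\ee
In particular, $Y_{h+1}\neq0$.

The second starts from $\Hm^i(L^p)=\Hom_{\tU}(\tK_p,\Hm^i(\tU))$, whose graded dual is $\omega_i\ot_{\tU}\tK_p$. It takes the form
$$
E^2_{p,i}=H_p(K(\omega_i))\ \Longrightarrow\ Y_{p+i}.
$$
Some row is nonzero; let $i$ be the lowest one. By Lemma 2, $i\leq N+1$. By Lemmas 3 and 4, $E^2_{0,i}\neq0$. No nonzero differential enters or leaves this term, so $Y_i\neq0$. By (\ref{Y}), $K$ has nonzero homology in degree $h+1-i\geq h-N$. $\bullet$

\vspace{0.3cm}
We can now prove the main result.

\st{Proposition 5.} {\it For a pointed q-Lie algebra with $N$ generators and finite height $h$, over any field, the following are equivalent:
\begin{enumerate}
\item $K$ is a resolution of $k$, that is, ${\bf i}$ is a homotopy equivalence;
\item $h=N$;
\item ${\rm rank}(1-\sigma)=N(N-1)/2$;
\item the ghost algebra $\Lambda^*$ is Koszul;
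\item the monomials $y_1^{a_1}\cdots y_N^{a_N}$, $a_i\geq0$, form a basis of $U$.
\end{enumerate}
In particular, condition 1 does not depend on the bracket.}

\st{Proof.} Propositions 3 and 4 give $1\Rightarrow2$. Proposition 3 gives $2\Leftrightarrow3$ and $3\Rightarrow4$.

The implication $4\Rightarrow1$ is the known one. If $\Lambda^*$ is Koszul, then $S$ is its Koszul dual, and $S\ot\Lambda$ is the Koszul resolution of $k$. The PBW theorem \cite{BG,PP} says that ${\rm gr}\,U=S$, provided that $t_1-t_2$ maps $(\Lambda^2\ot V)\cap(V\ot\Lambda^2)$ into $\Lambda^2$ and $t(t_1-t_2)$ vanishes there. This intersection is $\Lambda^3$, so both conditions follow from Lemma 1. Filter $K$ by total degree in the generators. Then ${\rm gr}\,K=S\ot\Lambda$, and hence $K$ is a resolution.

It remains to treat 5. The ordered monomials span $S$. If 3 holds, then ${\rm gr}\,U=S$ has Hilbert series $p_\Lambda(-s)^{-1}=(1-s)^{-N}$, which gives 5. Conversely, counting monomials of degree at most 2 in 5 gives $N(N+1)/2\le N^2-{\rm rank}(1-\sigma)$. Together with Proposition 3 this is 3. $\bullet$

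\st{Remark.} Consider the standard calculus on $GL_q(n)$, with $N=n^2$. Its braiding is defined over $\mathbb Z[q^{\pm1}]$, and it is pointed because the matrices $L^\pm$ are triangular. For generic $q$ the fixed space of $\sigma$ has dimension $\binom{n+1}2^2+\binom n2^2=\binom{N+1}2$, so 3 holds. Specialization cannot raise the rank of $1-\sigma$, and by Proposition 3 it cannot lower it. So $K$ is a resolution for every $q\ne0$ in every field.

For a Lie superalgebra of dimension $(N_0|N_1)$ in characteristic $p>2$, the height is $N_0+(p-1)N_1$. Here $K$ is a resolution only if $N_1=0$.

\section{Infinite height}

In this section $k=\mathbb Q$. All braidings are diagonal, hence pointed.

\vspace{0.3cm}
{\bf 6.1.} In infinite height the implication $1\Rightarrow4$ fails, and condition 1 depends on the bracket. Let $q=2$, and let $\tV$ have basis $e,x,y$. Let $R$ be the flip on all pairs of basis vectors except
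$$
R(y\ot x)=q^{-1}x\ot y,\qquad R(y\ot y)=-q\,y\ot y .
$$
Take $V$ with basis $x-e,\ y$, and let $\xi,\eta$ be the dual basis. This is a q-Lie algebra with $t=-(\xi\ot1+1\ot\xi)$ and $U=k\langle x,y\rangle/(xy,yx,y^2)$. The transpose $d^*$ of $d$ is the supercommutator with $\xi$.

Put $\zeta=\xi\eta+\eta\xi$. Computing $A_2$ and $A_3$ gives $\dim\Lambda^2=3$, $\dim\Lambda^3=4$, and the relations
$$
\xi^2=0,\qquad \eta\zeta+q\zeta\eta=0
$$
in $\Lambda^*$. Up to a twist, these are the relations of $U_q^+(\mathfrak{sl}(2|1))$. The second does not follow from the first, so $\Lambda^*$ is not quadratic.

Applying $d^*$ to the second relation gives $\zeta^2=0$. So $\Lambda^*$ is spanned by the elements $\zeta^a\eta^n\xi^b$ with $a,b\in\{0,1\}$. Formula (\ref{hilb}) for the flag with $V_1=ky$ shows that $\dim\Lambda^n$ is nondecreasing. Hence these elements form a basis. Since
$$
d^*(\eta^n\xi^b)=(1+q+\dots+q^{n-1})\,\zeta\eta^{n-1}\xi^b,
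$$
the cohomology of $\Lambda^*$ has basis $1,\xi$.

The element $x$ is central in $U$ and acts as the identity on $H(K)$. So $K'=K[x^{-1}]=k[x^{\pm1}]\ot\Lambda$ has the same homology as $K$. The exact sequence $0\to K'\stackrel{x-1}{\longrightarrow}K'\to\Lambda\to0$ gives
$$
\dim H_n(\Lambda,d)=\dim H_n(K)+\dim H_{n-1}(K).
$$
Thus $K$ is a resolution. For the same $\sigma$ with $C=0$ it is not, since $\Lambda^*$ is not Koszul.

\vspace{0.3cm}
{\bf 6.2.} In fact no effective criterion exists in infinite height. Heckenberger and Zheng \cite{HZ} characterized the free Nichols algebras of diagonal type and observed a link with quadratic Diophantine equations. We reprove the case of their criterion that we need, and use it to encode an arbitrary Diophantine problem.

\st{Proposition 6.} {\it There is no algorithm which, given a diagonal braiding $\sigma$ with rational entries, decides whether the standard complex for $\sigma$ and $C=0$ is a resolution.}

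\st{Proof.} Let $c=-\sigma$ be given by $c(y_i\ot y_j)=q_{ij}\,y_j\ot y_i$, with $q_{ij}>0$. For $m\in\mathbb Z_{\geq0}^N$ put $|m|=\sum m_i$. On the span of the words of content $m$, the full twist of $c$ acts by the scalar
$$
z(m)=\prod_iq_{ii}^{m_i(m_i-1)}\prod_{i<j}(q_{ij}q_{ji})^{m_im_j}.
$$
Call $m$ {\it resonant} if $|m|\geq2$ and $z(m)=1$.

Write $A_n=f_n(A_{n-1}\ot1)$, where $f_n=1+\sum_{i<n}\alpha_i$ and $\alpha_i=c_ic_{i+1}\cdots c_{n-1}$. Put $\beta_i=\alpha_ic_{n-1}$. The braid form of Zagier's identity \cite[Section 4]{GIO} is
\be\label{zag}
(1-\alpha_{n-1})\cdots(1-\alpha_1)\,f_n=(1-\beta_{n-1})\cdots(1-\beta_1).
\ee
Both $\alpha_i^{\,n-i+1}$ and $\beta_i^{\,n-i}$ equal the full twist on the last $n-i+1$ strands. So if no vector is resonant, all $A_n$ are invertible.

Now let $m$ be resonant with $n=|m|$ minimal, and suppose that some coordinate of $m$ equals 1. Restrict (\ref{zag}) to the span of the $D$ words of content $m$. The factors with $i>1$ are invertible. The operator $\alpha_1$ rotates words, and rotation acts freely on them. Hence $\dim\ker(1-\alpha_1)\le D/n$. The operator $\beta_1$ is a monomial matrix with positive nonzero entries, and $\beta_1^{n-1}=1$. Each of its cycles carries a fixed vector, so $\dim\ker(1-\beta_1)\geq D/(n-1)$. Therefore $f_n$ and $A_n$ are singular.

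If $A_2$ is invertible, then $U=k\oplus V$ and $H_{n-1}(K)=(V\ot\Lambda^{n-1})/\Lambda^n$ for $n\geq2$. In that case $K$ is a resolution if and only if all $A_n$ are invertible.

By Matiyasevich's theorem \cite{Mat}, it is undecidable whether a finite system of integer equations $G_l(x_1,\dots,x_r)=0$ has a solution in nonnegative integers. Adding variables, we may assume that $\deg G_l\le2$. Put $a=(a_0,x_1,\dots,x_r,u,v,w)$ and consider the quadratic forms
\be\label{forms}
a_0^2\,G_l(x/a_0),\qquad u^2-2v^2-a_0^2,\qquad (x_1+\dots+x_r+w-u)^2 .
\ee
Their only common nonnegative integer zero with $a_0=0$ is $a=0$. They have one with $a_0=1$ if and only if the system is solvable, because Pell's equation has solutions with $u$ arbitrarily large.

Write each form in (\ref{forms}) as $B(a,a)$ with $B$ integral and bilinear. Let $m=(a,a')$ consist of two copies of the variables, and take the polynomials
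\be\label{polys}
B(a,a'),\qquad (|m|-1)(a_i-a_i'),\qquad a_0(a_0-1),
\ee
where $a_i$ runs over all coordinates of $a$. They have degree at most 2 and vanish at $0$ and at all unit vectors. So each is an integer combination of the $m_i(m_i-1)$ and the $m_im_j$, $i<j$. Assign distinct primes $p_F$ to the polynomials $F$ in (\ref{polys}). We can then choose positive rational $q_{ij}$ with $z(m)=\prod_Fp_F^{F(m)}$.

The resonant vectors are exactly the pairs $(a,a)$, where $a$ is a common zero of (\ref{forms}) with $a_0=1$. Each has a coordinate equal to 1 and has $|m|\geq4$. In particular $A_2$ is invertible. Therefore $K$ is a resolution if and only if the system has no solution. $\bullet$

\st{Remark.} In \cite{GIO} the braiding is required to have the eigenvalue 1. To meet this, adjoin a generator that is braided with all generators, itself included, by the flip. This tensors $K$ with the Koszul resolution for a polynomial ring in one variable and does not change the homology.

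\section{Conclusion}

For pointed q-Lie algebras of finite height, the chain map of \cite{GIO} is a homotopy equivalence exactly when $U$ has $N(N-1)/2$ independent defining relations. The BRST complex then computes $\Tor^U(M,k)$ and $\Ext_U(k,M)$ for all modules $M$. Otherwise it has homology in a degree at least $h-N>0$. In infinite height, Koszulity is no longer necessary and the question is undecidable.

For rigid braidings of finite height that are not pointed, we have only the depth criterion of Proposition 2. Conditions 2, 3 and 5 of Proposition 5 are not necessary there, since Gurevich's Hecke symmetries \cite{Gur} give Koszul examples with $h=2<N$. We have not been able to decide whether conditions 1 and 4 remain equivalent in that generality.

\end{document}
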